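\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Menu}{\textnormal{\textsc{Opt-Menu}}}
\newcommand{\All}{\textnormal{\textsc{Opt-All}}}
\newcommand{\Linear}{\textnormal{\textsc{Opt-Linear}}}
\newcommand{\Debt}{\textnormal{\textsc{Opt-Debt}}}
\newcommand{\Fees}{\textnormal{\textsc{Opt-Fee}}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Fee}{\mathrm{Fee}}

\title{Linear or Debt: Simple Contracts under Moral Hazard\\ and Multi-Dimensional Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an agent's action and type are both hidden, menus of contracts can be arbitrarily more profitable than a single contract, and the best single contract is hard to approximate. We prove a positive result for an agent with limited liability who performs many tasks and whose private information is independent across tasks.

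Suppose each task is a choice between working and shirking, with either a private success probability or a private cost. We show that the better of one linear contract and one debt contract is a constant-factor approximation to every menu of randomized monotone contracts, for any number of tasks and any type distributions. For tasks with arbitrary actions, rewards and types, the tight ratio is logarithmic in a parameter that measures how different the actions within a single task can be. The contracts are computable in polynomial time. For the work-or-shirk tasks we also obtain a constant-factor approximation to all mechanisms, even those that violate monotonicity and limited liability, by replacing debt with an explicit menu of quadratic contracts.
\end{abstract}

\section{Introduction}

Consider a firm that hires a salesperson to cover many accounts. The firm sees which accounts close. It does not see where the salesperson spent effort (\emph{moral hazard}), and it does not know which accounts are promising for this salesperson (\emph{adverse selection}). The optimal mechanism asks for a report on every account and answers with a lottery over payment tables, each of exponential size. Real firms tend to pay a commission on each sale, or to pay only for sales above a quota. These two formats are modeled by \emph{linear} contracts and \emph{debt} contracts. We ask how much profit is lost by using them.

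\subsection{Our Results}

\subsubsection*{Contracts with Arbitrary Types}

We first recall what is known. Guruganesh, Schneider and Wang \cite{GSW} proved that with $n$ actions, public costs and $T$ equally likely types, linear contracts lose a factor of $\Theta(n\log T)$ in the worst case. They asked whether some single contract is always within a constant factor of the best menu. The answer is no \cite{GSWZ}, even for one-dimensional types \cite{CCLXZ}. The best single contract and the best deterministic menu are also NP-hard to approximate within any constant \cite{CMG21,CMG22}. Randomized menus can be optimized in time polynomial in the numbers of types, actions and outcomes \cite{CMG22}, but for our salesperson all three numbers are exponential.

Auction theory has faced the same situation. Simple auctions can be arbitrarily bad when values are correlated \cite{HN19}. When values are independent across items, Babaioff, Immorlica, Lucier and Weinberg \cite{BILW} showed that the better of selling separately and selling the grand bundle is a constant-factor approximation. We prove such a theorem for contracts.

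\subsubsection*{Contracts with Independent Tasks}

Our agent has $k$ tasks. Each is a typed principal-agent problem, the types are independent across tasks, and costs and rewards add up. A linear contract pays a fixed share $\alpha_j$ of the reward of task $j$. A debt contract gives the principal the first $D$ units of the total reward and gives the agent the rest. We write $\Linear$ and $\Debt$ for the best profits of these two formats.

Our main benchmark, $\Menu$, is the best profit of a menu of lotteries over \emph{monotone} contracts: those under which a higher reward never leaves the principal worse off. This restriction is standard since Innes \cite{Innes}. Under any other contract, the agent could profit by secretly topping up a reward.

The guarantee depends on one parameter, the \emph{spread} $H\ge1$ (Definition~\ref{def:spread}), which compares reward distributions within a single task. For a task that either succeeds or fails, the spread is at most the ratio between its largest and smallest nonzero success probabilities. It is also at most four times the corresponding ratio of costs. Different tasks may live on entirely different scales.

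\begin{theorem}[Linear or debt]\label{thm:main}
For every instance with independent tasks and spread $H$,
\[
\Menu\le O(\log 2H)\cdot\Linear+600\cdot\Debt .
\]
A linear or debt contract that is an $O(\log 2H)$-approximation to $\Menu$ can be computed in time polynomial in the total size of the $k$ task descriptions. This is tight: for arbitrarily large $H$ there are instances where both formats earn only $O(1/\log H)\cdot\Menu$.
\end{theorem}

The bound does not depend on the number of tasks, actions, outcomes or types, and it needs no regularity or tail condition on the type distributions.

Our second theorem has universal constants. Call a task \emph{ordered} if each type's actions are totally ordered by first-order stochastic dominance. Call it \emph{binary} if the agent either shirks (no cost, sure failure) or works, the task either succeeds or fails, and one of the two parameters of work, its cost or its success probability, is a public positive number. Let $\Fees$ be the profit from contracting on each task separately if up-front fees could be charged.

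\begin{theorem}[Universal constants]\label{thm:ordered}
If all tasks are ordered, then $\Menu\le 260\cdot\Fees+600\cdot\Debt$. If all tasks are binary, then moreover $\Fees=\Linear$, so a single linear or debt contract is an $860$-approximation to $\Menu$.
\end{theorem}

So for independent binary tasks and monotone contracts, the question of \cite{GSW} has a positive answer, even against randomized menus.

Binary tasks contain the pricing problem for an additive buyer. Let work on task $j$ cost $r-v_j$ and surely yield a large reward $r$. Then linear contracts are item pricings, debt contracts are grand-bundle pricings, and every deterministic mechanism is a monotone contract. The examples of Hart and Nisan \cite{HN17,HN19} therefore apply. Linear contracts alone lose $\Omega(\log k)$, debt alone loses $\Omega(k)$, and without independence the better of the two loses a factor exponential in $k$.

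\subsubsection*{Beyond Monotone Contracts}

Let $\All$ be the best profit of a menu of lotteries over arbitrary contracts, which need satisfy neither monotonicity nor limited liability.

\begin{theorem}[All mechanisms]\label{thm:all}
Suppose all tasks are binary.
\begin{enumerate}
\item[(a)] The better of a linear contract and an explicit menu of quadratic contracts, both with limited liability and both described in polynomial time, earns $\Omega(\All)$.
\item[(b)] If work succeeds with probability at least $p_0$ whenever it has positive welfare, then
$\All\le(2+\ln(1/p_0))\cdot\Linear+38\cdot\Debt$. The logarithm is necessary.
\end{enumerate}
\end{theorem}

\subsubsection*{Techniques}

The analyses of \cite{DRT,GSW} compare profit with welfare. This cannot give a constant here, since even for one binary task welfare can be arbitrarily larger than optimal profit. The analysis of \cite{BILW} bounds revenue by separate revenue plus a concentrated ``core'' of the welfare, and collects the core with a bundle price. Under limited liability a price can be collected only out of realized rewards. When successes are rare, no monotone menu comes close to the core (see the end of Section~\ref{sec:all}), so we need a smaller upper bound.

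We get one by applying the Efron--Stein inequality to the level sets of the principal's payoff. It shows that this payoff is accounted for by marginal charges on individual tasks, together with an amount that is collected with constant probability. Incentive compatibility reduces the first part to single-task problems. A debt contract recovers the second.

We have not optimized the constants. Our proofs use the additivity of costs, which leaves the following question.

\begin{problem}[Effort substitution]
Does some simple mechanism give a constant-factor approximation when effort on one task raises the cost of effort on the others, as in \cite{HM}?
\end{problem}

\subsection{Related Work}

Approximation guarantees for linear contracts begin with \cite{DRT} and were extended to types in \cite{GSW,CMG21}. Alon et al.\ \cite{ADLT} obtain constant factors for one-dimensional types under a thin-tail condition on welfare. Gottlieb and Moreira \cite{GM} show that a single contract, and under further conditions a debt contract, is optimal when output distributions are multiplicatively separable. That condition generally fails with several tasks. A single work-or-shirk task is treated in \cite{GSWZ} and, with competing agents, in \cite{BCM}. Our Lemma~\ref{lem:binary} is a version of these results, and of Myerson's argument \cite{Myerson}, that allows fees.

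Laux \cite{Laux} observed that combining projects relaxes limited liability. Saig, Talgam-Cohen and Tolkowsky \cite{STT} quantify the gain of bundled over separate contracts, and Balmaceda \cite{Balmaceda} studies when one contract for all types is exactly optimal in a multi-task model. We know of no earlier constant-factor guarantee for multi-task contracts with independent private types and arbitrary type distributions.

We borrow several ideas from auction theory: marginal mechanisms \cite{HN17}, the variance bound for truncated values \cite{LY,BILW}, and setting aside the agent's favorite item \cite{CDW}. Our tight example uses a budget of tokens in the spirit of Jackson and Sonnenschein \cite{JS}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:debt} bounds every menu in terms of $\Fees$ and $\Debt$. Section~\ref{sec:linear} replaces fees by linear contracts and gives the tight example. Section~\ref{sec:all} proves Theorem~\ref{thm:all}.

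\section{Preliminaries}\label{sec:prelim}

\subsection{The Multi-Task Principal-Agent Problem}

Task $j\in[k]$ has a finite set of possible rewards $o_j\ge0$ and a finite set of types. Each type has a finite set of actions. An action $a$ consists of a cost $c(a)\ge0$ and a distribution of the reward. Every type has the \emph{null action} $\bot$, with cost $0$ and sure reward $0$. We write
\[
R(a)=\E_a[o_j],\qquad R_D(a)=\E_a[\min(o_j,D)],\qquad w(a)=R(a)-c(a).
\]
We write $a'\preceq a$ if the reward of $a$ first-order stochastically dominates that of $a'$.

The agent privately knows the type profile $t=(t_1,\dots,t_k)$, whose coordinates are independent with known distributions. The agent chooses a hidden action profile $a=(a_1,\dots,a_k)$, pays $\sum_jc(a_j)$, and the rewards are drawn independently. Let $w(a)=\sum_jw(a_j)$. Both parties are risk neutral.

A \emph{contract} pays $x(o)$ on the reward vector $o$. We describe it by the principal's payoff $z(o)=\sum_jo_j-x(o)$ and put $Z(a)=\E_a[z(o)]$. The agent's utility is then $w(a)-Z(a)$. The contract has \emph{limited liability} if $z(o)\le\sum_jo_j$. It is \emph{monotone} if it has limited liability and $z$ is nondecreasing in every coordinate. Linear contracts have $z=\sum_j(1-\alpha_j)o_j$ with $\alpha_j\in[0,1]$. Debt with face value $D$ has $z=\min(\sum_jo_j,D)$. Both are monotone.

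A \emph{menu} is a finite set of finitely supported lotteries over contracts. The agent picks a lottery, sees the realized contract, and acts. As usual, ties are broken in the principal's favor.

\begin{definition}[Spread]\label{def:spread}
An action is \emph{close} if $c(a)<R(a)<4c(a)$. The spread of an instance is the least $H\in[1,\infty]$ such that
$\Pr_a[o_j\ge v]\le H\Pr_{a'}[o_j\ge v]$ for every task $j$, every $v>0$, and all close actions $a,a'$ of any types of task $j$.
\end{definition}

\subsection{Benchmarks}

$\Menu$ is the supremum of expected profit over menus that use monotone contracts. $\All$ is the supremum over menus that use arbitrary real-valued contracts and include the option $x\equiv0$. Under a linear contract the tasks decouple, so $\Linear=\sum_j\Lin_j$, where $\Lin_j$ is the best linear profit on task $j$ alone.

A \emph{fee mechanism} for task $j$ assigns to each type $s$ a fee $f_s\ge0$ and a lottery over pairs $(y,a)$. Here $a$ is an action of $s$, and $y$ is a nondecreasing function of the reward with $y(0)=0$, which is paid to the principal. Write $Y(a)=\E_a[y(o_j)]$, and write $\E_s$ for expectation over the lottery of $s$. We require that $u(s)=\E_s[w(a)-Y(a)]-f_s$ satisfies
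\begin{equation}\label{eq:ic}
u(s)\ge0,\qquad u(s)\ge\E_{s'}\Big[\max_{b\text{ an action of }s}\big(w(b)-Y(b)\big)\Big]-f_{s'}\quad\text{for all }s'.
\end{equation}
The profit from type $s$ is $\mu(s)=f_s+\E_s[Y(a)]=\E_s[w(a)]-u(s)$. Let $\Fee_j$ be the supremum of $\E[\mu(s)]$, and let $\Fees=\sum_j\Fee_j$. Clearly $\Fee_j\ge\Lin_j$. A \emph{signed} fee mechanism is defined in the same way, except that $y$ need not be nondecreasing.

Let $W_j\ge0$ be the largest welfare of an action of type $t_j$, and put
\[
\sigma=\sum_j\sup_{v>0}v\Pr[W_j\ge v].
\]
Selling a task outright at price $v$ is a fee mechanism, so $\sigma\le\Fees$. For every $D>0$,
\begin{equation}\label{eq:var}
\sum_j\E[\min(W_j,D)^2]=\int_0^D2v\sum_j\Pr[W_j>v]\,dv\le2\sigma D .
\end{equation}
We assume $\sigma>0$, since otherwise all benchmarks are zero.

\section{Debt Contracts}\label{sec:debt}

\subsection{Debt Contracts: Profit Guarantee}

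The agent's loss from a debt of $D$ on task $j$ alone is
\[
L_j(D)=W_j-\max_a\big(w(a)-R_D(a)\big)\in[0,\min(W_j,D)].
\]
Let $D^*$ be the largest $D\ge0$ with $\sum_j\E[L_j(D)]\ge D/8$. Between consecutive rewards, each $L_j$ is a minimum of affine functions, one per action. So the left side is a bounded piecewise linear function with polynomially many pieces, and $D^*$ can be computed in polynomial time.

\begin{lemma}\label{lem:debt}
The debt contract with face value $D^*/16$ earns at least $D^*/300$.
\end{lemma}

\begin{proof}
Assume $D=D^*>0$ and let $d=D/16$. Fix a type profile and its best response $a$. Maximizing welfare gives the agent at least $\sum_jW_j-d$, so $\sum_j(W_j-w(a_j))\le d$. Put $s_j=R_D(a_j)/D$ and $\ell_j=L_j(D)/D$, both in $[0,1]$. Since $L_j(D)\le W_j-w(a_j)+R_D(a_j)$, we have $\sum_j(\ell_j-s_j)^+\le1/16$.

For every reward vector,
\[
1-z(o)/d=\Big(1-\sum_jo_j/d\Big)^+\le\prod_j(1-o_j/d)^+\le\prod_j(1-o_j/D)^+ .
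\]
Taking expectations over rewards gives $1-Z(a)/d\le\prod_j(1-s_j)\le\prod_j(1-\ell_j)+1/16$. The $\ell_j$ are independent and $\sum_j\E[\ell_j]\ge1/8$, so $\E\prod_j(1-\ell_j)\le e^{-1/8}$. The profit is at least $d(1-e^{-1/8}-1/16)\ge D/300$.
\end{proof}

\subsection{Reduction: From Menus to Single Tasks}\label{sec:project}

Fix a menu and the choices of every type profile $t$. Let $\E_\gamma$ denote expectation over the lottery that $t$ chooses, with $a$ the action profile taken under the realized contract. Let $U(t)=\E_\gamma[w(a)-Z(a)]$ be the utility and $\pi(t)=\E_\gamma[Z(a)]$ the profit. Let $U_{-j}(t_{-j})\le U(t)$ be the best utility available from the menu to an agent who must play $\bot$ on task $j$. Define
\[
\mu_j(t)=\E_\gamma[w(a_j)]-\big(U(t)-U_{-j}(t_{-j})\big).
\]
This is the welfare of task $j$ minus the value to the agent of being able to do it.

\begin{lemma}\label{lem:project}
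For fixed $t_{-j}$, the function $\mu_j(\cdot,t_{-j})$ is the profit of a signed fee mechanism for task $j$. If the menu uses monotone contracts, it is the profit of a fee mechanism, and so $\E[\mu_j]\le\Fee_j$.
\end{lemma}

\begin{proof}
Give type $s$ the lottery chosen by $(s,t_{-j})$, recommend $a_j$, and set
\[
y(o_j)=\E_{a_{-j}}\big[z(o_j,o_{-j})-z(0,o_{-j})\big],\qquad
f_s=U_{-j}-\E_\gamma\big[w(\bot,a_{-j})-Z(\bot,a_{-j})\big].
\]
Then $f_s\ge0$ by the definition of $U_{-j}$, and $u(s)=U(s,t_{-j})-U_{-j}\ge0$. Hence the profit is $\mu_j$. In the original menu, $(s,t_{-j})$ can pick the lottery of $(s',t_{-j})$, copy its actions outside $j$, and best-respond to $y$ on task $j$. This gives the second inequality in \eqref{eq:ic}. If $z$ is nondecreasing then so is $y$. The bound on $\E[\mu_j]$ follows because $t_j$ is independent of $t_{-j}$.
\end{proof}

An agent barred from task $j$ can still pick the lottery of $t$. So for any rule that assigns to each realized contract a profile $a'$ with $a'_j=\bot$,
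\begin{equation}\label{eq:deviate}
\mu_j(t)\ge\E_\gamma\Big[Z(a)-Z(a')-\sum_{l\ne j}\big(w(a_l)-w(a'_l)\big)\Big].
\end{equation}
For monotone contracts, taking $a'=(\bot,a_{-j})$ gives
\begin{equation}\label{eq:marginal}
\mu_j(t)\ge\E_\gamma\big[Z(a)-Z(\bot,a_{-j})\big]\ge0 .
\end{equation}

\subsection{An Upper Bound on Every Menu}

The next lemma is where limited liability enters. Suppose that by reducing effort the agent can keep the total reward at most $D$ half of the time. Then whatever the principal collects beyond $D$ must be sensitive to effort.

\begin{lemma}\label{lem:es}
Let $z$ be a monotone contract. Suppose $a'_j\preceq a_j$ for all $j$ and $\Pr_{a'}[\sum_jo_j>D]\le1/2$. Then
\[
Z(a)\le D+2\sum_j\big(Z(a)-Z(\bot,a_{-j})\big)+2\big(Z(a)-Z(a')\big).
\]
\end{lemma}

\begin{proof}
For a level $v\in\mathbb R$, let $h(o)=\one[z(o)>v]$ and $h_j(o)=h(0,o_{-j})$. Put $P=\E_a[h]$, $P_j=\E_a[h_j]$ and $P'=\E_{a'}[h]$. Since $h$ is nondecreasing, $h-h_j\in\{0,1\}$ and $P'\le P$.

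The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\mathrm{Var}(h)\le\sum_j\E[(h-h_j)^2]$ whenever the coordinates are independent and $h_j$ does not depend on coordinate $j$. Thus $P(1-P)\le\sum_j(P-P_j)$, and
\[
P(1-P')=P(1-P)+P(P-P')\le\sum_j(P-P_j)+(P-P').
\]
For $v\ge D$, limited liability gives $P'\le1/2$, so $P\le2\sum_j(P-P_j)+2(P-P')$. Now $Z(a)\le D+\int_D^\infty P\,dv$. The nonnegative functions $P-P_j$ and $P-P'$ integrate over $\mathbb R$ to $Z(a)-Z(\bot,a_{-j})$ and $Z(a)-Z(a')$, which proves the lemma.
\end{proof}

To apply the lemma, we measure how hard it is for type $t_j$ to make task $j$ produce little reward while giving up little welfare:
\[
S_j(D)=\max_a\ \min_{a'\preceq a}\ \max\big\{w(a)-w(a'),\,R_D(a')\big\}.
\]
Both $a$ and $a'$ range over the actions of $t_j$. The choices $a'=\bot$ and $a'=a$ show that
\begin{equation}\label{eq:S}
0\le S_j(D)\le\max_a\min\{w(a)^+,R_D(a)\}\le\min(W_j,D).
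\end{equation}

\begin{lemma}\label{lem:upper}
Let $0<\eta<1/4$ and $D_0\ge0$. If $\sum_j\E[S_j(D)]\le(1/4-\eta)D$ for all $D>D_0$, then
\[
\Menu\le(4+4/\eta^2)\,\Fees+2D_0 .
\]
\end{lemma}

\begin{proof}
Fix a menu of monotone contracts. We first bound the profit from each type profile and then take expectations.

\textbf{Step 1.} Fix $t$, and suppose $\sum_{j\ne i}S_j(D)\le D/2$ for some $i$ and some $D>0$. For each realized contract, let $a'_i=\bot$. For $j\ne i$, choose $a'_j\preceq a_j$ such that $w(a_j)-w(a'_j)$ and $R_D(a'_j)$ are both at most $S_j(D)$. By Markov's inequality,
\[
\Pr_{a'}\Big[\sum_jo_j>D\Big]\le\Pr_{a'}\Big[\sum_j\min(o_j,D)\ge D\Big]\le\frac12 .
\]
By \eqref{eq:deviate}, $\E_\gamma[Z(a)-Z(a')]\le\mu_i+D/2$. Lemma~\ref{lem:es} and \eqref{eq:marginal} now give $\pi(t)\le2D+4\sum_j\mu_j(t)$. Hence
\begin{equation}\label{eq:pointwise}
\pi(t)\le4\sum_j\mu_j(t)+2\Phi(t),\qquad
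\Phi(t)=\inf\Big\{D>0:\sum_jS_j(D)-\max_jS_j(D)\le\frac D2\Big\}.
\end{equation}

\textbf{Step 2.} Fix $D>D_0$ and let $X=\sum_jS_j(D)$. We use the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. If $\Phi>D$, then $X-\max_jS_j(D)>D/2$. Let $\tau$ be the first index at which the partial sum of the $S_j(D)$ exceeds $D/4$. That partial sum is at most $D/4+\max_jS_j(D)$, so the terms after $\tau$ also sum to more than $D/4$. These terms are independent of the terms up to $\tau$. Summing over the value of $\tau$,
\[
\Pr[\Phi>D]\le\Pr[X>D/4]^2 .
\]
By \eqref{eq:var} and \eqref{eq:S}, $\mathrm{Var}(X)\le2\sigma D$. Put $\kappa=2\sigma/\eta^2$. The one-sided Chebyshev inequality gives
\[
\Pr[X>D/4]\le\frac{2\sigma D}{2\sigma D+\eta^2D^2}=\frac{\kappa}{\kappa+D}.
\]
Therefore $\E[\Phi]\le D_0+\int_0^\infty\kappa^2(\kappa+D)^{-2}\,dD=D_0+\kappa$. Take expectations in \eqref{eq:pointwise} and use Lemma~\ref{lem:project} and $\sigma\le\Fees$.
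\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
We claim that $S_j(D)\le L_j(D)$ for an ordered task. Let $b$ maximize $w-R_D$, so that $L_j(D)$ is the sum of the nonnegative terms $W_j-w(b)$ and $R_D(b)$. Given $a$, let $a'$ be the lower of $a$ and $b$. Then $w(a)-w(a')\le W_j-w(b)$ and $R_D(a')\le R_D(b)$, which proves the claim.

So Lemma~\ref{lem:upper} applies with $\eta=1/8$ and $D_0=D^*$. It gives $\Menu\le260\,\Fees+2D^*$, and $2D^*\le600\,\Debt$ by Lemma~\ref{lem:debt}. Binary tasks are ordered, and for them $\Fees=\Linear$ by Lemma~\ref{lem:binary} below.
\end{proof}

\section{Linear Contracts}\label{sec:linear}

\subsection{Binary Tasks}

\begin{lemma}\label{lem:binary}
Every signed fee mechanism for a binary task $j$ satisfies $\E[\mu(s)^+]\le\Lin_j$.
\end{lemma}

\begin{proof}
Let $r$ be the reward for success. Let $q_s$ be the probability that type $s$ is told to work, and let $h_s=\E_s[(1-y(r)/r)\one[\text{work}]]$. A type whose work has expected reward $R>0$ and cost $c$ gets $h_{s'}R-q_{s'}c-f_{s'}$ by reporting $s'$ and following the recommendations. Divide this by $R$ and put $\beta=c/R$. If $R$ is public, then $f_{s'}/R$ is a constant. If $c$ is public, then $f_{s'}/R=(f_{s'}/c)\beta$. Either way we get an affine function of $\beta$ with slope at most $-q_{s'}$.

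Let $g$ be the maximum of zero and these functions. It is convex, nonincreasing and piecewise linear on $\mathbb R$. By \eqref{eq:ic}, the function of $s$ attains the maximum at $\beta_s$. So $u(s)=R_sg(\beta_s)$, and the left derivative satisfies $-g'_-(\beta_s)\ge q_s$. Define a measure $\nu$ of mass at most one by $\nu([\beta,\infty))=\min\{1,-g'_-(\beta)\}$. Then
\[
q_s\le\nu([\beta_s,\infty)),\qquad g(\beta)\ge\int_\beta^\infty\nu([b,\infty))\,db=\int(\alpha-\beta)^+\,d\nu(\alpha).
\]
If $\beta_s\le1$, it follows that
\[
\mu(s)=R_s\big(q_s(1-\beta_s)-g(\beta_s)\big)\le R_s\int_{[\beta_s,1]}(1-\alpha)\,d\nu(\alpha).
\]
The right side is the profit from $s$ under the linear contract $\alpha$, integrated over $\alpha\in[0,1]$ against $\nu$. If $\beta_s>1$ or $R_s=0$, then $\mu(s)\le0$. Averaging over $s$ completes the proof.
\end{proof}

\subsection{Linear Contracts: Profit Guarantee}

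Fix an arbitrary task $j$ in an instance with spread $H<\infty$. Call an action \emph{cheap} if $R(a)\ge4c(a)$. An action that is neither cheap nor close has $w(a)\le0$. For a type $s$, let $B(s)$ be the largest expected reward of a cheap action. Let $V(s)$ be the largest welfare of a close action, or $0$ if there is none.

\begin{lemma}\label{lem:window}
We have $\E[B]\le4\Lin_j$. For all $0<v\le v'$,
\[
\E\big[(V-v)^+-(V-v')^+\big]\le\big(4+\ln(Hv'/v)\big)\Lin_j .
\]
\end{lemma}

\begin{proof}
Under the share $\alpha=1/2$ the agent's utility is at least $B/4$. The profit equals the payment, which is at least the utility. This proves the first claim.

For the second, we may assume that some type has a close action. Let $\rho$ be the least expected reward of a close action, so that all of them have expected reward in $[\rho,H\rho]$. Let $u_s(\delta)=\max_a(w(a)-\delta R(a))$. As observed in \cite{GSW}, the profit from keeping a share $\delta\le1$ is $-\delta u'_s(\delta)$ wherever the derivative exists. Also $u_s(\delta)=0$ for $\delta\ge1$. So $\E[-u_s'(\delta)]\le\Lin_j/\delta$ for almost every $\delta>0$.

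Take $\delta_0=v/(H\rho)$ and $\delta_1=v'/\rho$. Then $u_s(\delta_0)\ge(V-v)^+$ and $u_s(\delta_1)\le(V-v')^++B$. Integrating gives $\E[u_s(\delta_0)-u_s(\delta_1)]\le\ln(\delta_1/\delta_0)\Lin_j$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:fee}
$\Fee_j\le(24+8\ln2H)\Lin_j$.
\end{lemma}

\begin{proof}
Fix a fee mechanism, and let $q_s$ be the probability that $s$ is told to take a close action. Then
\begin{equation}\label{eq:mu}
0\le\mu(s)\le q_sV(s)+B(s)-u(s).
\end{equation}
Each $y$ is a nonnegative combination of indicators $\one[o_j\ge v]$ with $v>0$. So $Y(a)\le HY(a')$ for any two close actions. A type $s$ with $V(s)>0$ can report $s'$, take its best close action whenever a close action is recommended, and play $\bot$ otherwise. This shows that $u(s)\ge q_{s'}V(s)-H\mu(s')$.

For $v>0$ define
\[
g(v)=\max\Big\{0,\ \max_{s'}\big(q_{s'}-H\mu(s')/v\big)\Big\}.
\]
This function is continuous and nondecreasing, with values in $[0,1]$. If $V=V(s)>0$, we have shown that $u(s)\ge Vg(V)$. Taking $s'=s$ in the definition gives $q_s\le g(2HV)+\mu(s)/(2V)$. Substituting both into \eqref{eq:mu},
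\[
\mu(s)\le2B+2V\big(g(2HV)-g(V)\big)=2B+2\int_0^\infty V\,\one\big[\tfrac{v}{2H}\le V<v\big]\,dg(v).
\]
The final bound also holds when $V=0$, by \eqref{eq:mu}. For each $v$, the integrand is at most $2\big((V-\frac v{4H})^+-(V-v)^+\big)$. By Lemma~\ref{lem:window}, its expectation is at most $(8+4\ln2H)\Lin_j$. The measure $dg$ has mass at most one and $\E[B]\le4\Lin_j$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:SL}
For every $D>0$, $\E[S_j(D)]\le\E[L_j(D)]+(12+2\ln H)\Lin_j$.
\end{lemma}

\begin{proof}
If no type has a close action, then $S_j(D)\le B$ and we are done. Otherwise let $v>0$ be the least value of $R_D$ on a close action, so that all such values lie in $[v,Hv]$. By \eqref{eq:S}, $S_j(D)\le B+\min(V,Hv)$. Also
\[
L_j(D)\ge V-\big((V-v)^++B\big)=\min(V,v)-B .
\]
Hence $S_j(D)-L_j(D)\le2B+(V-v)^+-(V-Hv)^+$. Now apply Lemma~\ref{lem:window}.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:main}]
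Let $\Delta=(12+2\ln H)\Linear$ and $D_0=D^*+16\Delta$. For $D>D_0$, Lemma~\ref{lem:SL} gives $\sum_j\E[S_j(D)]\le D/8+\Delta\le3D/16$. By Lemma~\ref{lem:upper} with $\eta=1/16$ and Lemma~\ref{lem:fee},
\[
\Menu\le1028\,\Fees+32\Delta+2D^*\le O(\log2H)\,\Linear+2D^* .
\]
Lemma~\ref{lem:debt} gives $2D^*\le600\,\Debt$. The algorithm finds the best share for each task by trying the breakpoints of the functions $u_s$. It outputs this linear contract if $\Linear\ge D^*/300$, and debt with face value $D^*/16$ otherwise.
\end{proof}

\subsection{Tight Counterexample}\label{sec:tight}

\begin{proof}[Proof of tightness in Theorem~\ref{thm:main}]
\textbf{Construction.} Fix an integer $M\ge2$ and take $k$ identical tasks, with $k$ large. Let $p=4^{-M}/(2k)$. The possible rewards are $0$ and $r=3/p$. For each $\ell\in[M]$, a task has \emph{level} $\ell$ with probability $2^{-\ell}$. At level $\ell$ there is one non-null action, with success probability $4^\ell p$ and cost $3(4^\ell-2^\ell)$. Its welfare is $3\cdot2^\ell$. With the remaining probability there is only the null action. The spread is $H=4^{M-1}$.

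\textbf{Simple contracts.} If the principal keeps $y/p>0$ per success, then level $\ell$ works only if $2^\ell\le3/y$. The profit per task is at most $\sum_{2^\ell\le3/y}y2^\ell\le6$, so $\Linear\le6k$.

For debt with face value $D>0$, put $y=p\min(D,r)$. With probability at least $1/2$ all other tasks fail. So working on a task of level $\ell$ raises $Z$ by at least $4^\ell y/2$, and the agent does so only if $2^\ell\le6/y$. The principal keeps at most $y/p$ per success, so $\Debt\le12k$.

\textbf{A better menu.} Give the agent $1.1kM$ tokens. Spending $2^\lambda$ tokens on a task, for $\lambda\in[M]$, lowers the principal's payoff from a success on that task from $r$ to $2^{-\lambda}/p$. This is a menu of linear contracts, so its profit is never negative.

Let the \emph{score} of a task be the agent's utility from it minus the tokens spent on it. At level $\ell$, the choice $\lambda$ scores $(3\cdot2^\ell-2^{2\ell-\lambda})^+-2^\lambda$. This equals $2^\ell$ for $\lambda=\ell$. Every other choice, including spending nothing, scores at most $2^\ell/2$. A task without a level scores at most $0$.

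Let $N$ be the sum of $2^\ell$ over the tasks that have a level. Its mean is $kM$, so for large $k$ we have $0.9kM\le N\le1.1kM$ with probability at least $0.8$. On this event the agent can afford $\lambda=\ell$ everywhere, for utility $2N$. So the agent's actual choice has total score at least $2N-1.1kM$. Let $N'$ be the part of $N$ from tasks on which this choice has $\lambda=\ell$. The total score is at most $(N+N')/2$, so $N'\ge3N-2.2kM\ge0.5kM$. The agent works on these tasks, and they yield profit $N'$. Thus $\Menu\ge0.4kM=\Omega(\log H)\cdot\max\{\Linear,\Debt\}$.
\end{proof}

\section{Beyond Monotone Contracts}\label{sec:all}

In this section all tasks are binary. Write $\Lambda=\Linear$. By Lemma~\ref{lem:binary}, $\sigma\le\Lambda$.

\begin{lemma}\label{lem:core}
For every $D>0$, $\All\le\Lambda+\sum_j\E[\min(W_j,D)]+\sigma^2/(2D)$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:project}. The option $x\equiv0$ gives $U_{-i}\ge0$, so $\pi\le\mu_i+\sum_{j\ne i}W_j$ for every $i$. Therefore
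\[
\pi\le\sum_j\mu_j^++\sum_jW_j-\max_jW_j .
\]
By Lemmas~\ref{lem:project} and~\ref{lem:binary}, $\sum_j\E[\mu_j^+]\le\Lambda$. Let $n(v)$ be the number of tasks with $W_j>v$. Then $\sum_jW_j-\max_jW_j=\int_0^\infty(n(v)-1)^+dv$. The integral up to $D$ is at most $\sum_j\min(W_j,D)$. Beyond $D$, independence gives $\E[(n(v)-1)^+]\le\E\binom{n(v)}2\le\sigma^2/(2v^2)$.
\end{proof}

\subsection{A Menu of Quadratic Contracts}

We must now collect the truncated welfare from an agent who has no cash and whose tasks may almost never succeed. The agent will name a set of tasks. The principal charges a small amount on each success and refunds part of it on each \emph{pair} of successes. In expectation the net charge is nearly flat on large sets, like an entry fee.

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Let $R_j,c_j,w_j$ be the expected reward, cost and welfare of work on task $j$, so that $W_j=w_j^+$. Let $\rho_j>0$ be whichever of $c_j$ and $R_j$ is public, and put $\epsilon=1/1000$. Call a task \emph{thin} if $0<W_j\le\epsilon\rho_j$ and \emph{thick} if $W_j>\epsilon\rho_j$. Define
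\[
G=\sum_{j\text{ thin}}\min(W_j,\Lambda),\qquad \Theta=\sum_{j\text{ thick}}W_j,\qquad K=\E[G]/8 .
\]
A thick task has $R_j\le\rho_j+W_j<1001W_j$. It is therefore performed when the principal keeps a $1/1001$ share, so $\E[\Theta]\le1001\Lambda$. Lemma~\ref{lem:core} with $D=\Lambda$ gives $\All\le8K+1003\Lambda$. If $K<10^5\Lambda$, the linear contract suffices. Assume $K\ge10^5\Lambda$. We construct a menu with profit at least $0.4K$.

\textbf{Construction.} Let $b_j=\min(\epsilon\rho_j,\Lambda)$, $b(A)=\sum_{j\in A}b_j$, and $\xi_j=b_jo_j/\rho_j\le o_j$. The agent names any $A\subseteq[k]$ and is paid
\[
x_A(o)=\sum_{j\in A}(o_j-\xi_j)+\frac1{b(A)+K}\sum_{i\ne j\in A}\xi_i\xi_j\ \ge\ 0 .
\]
Sums over $i\ne j$ are over ordered pairs. The agent gains nothing by working outside $A$, or by naming a task and shirking on it. So some optimal choice works on exactly the named set, and by the tie-breaking rule it suffices to bound the profit of such a choice. With $q_j=b_jR_j/\rho_j$ and $Q=\sum_{j\in A}q_j$, this profit is
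\[
Z(A)=Q-\frac{\sum_{i\ne j\in A}q_iq_j}{b(A)+K}=\frac{Q\,(b(A)+K-Q)+\sum_{j\in A}q_j^2}{b(A)+K}.
\]

\textbf{The refund is not too large.} Let $v_j=b_jW_j/\rho_j$, so that $q_j\le b_j+v_j$. Put $N=\sum_jv_j+\frac1K\sum_{i\ne j}v_iv_j$, with sums over all tasks. Since
\[
\sum_{i\ne j\in A}q_iq_j\le Q\,b(A)+\sum_{i\ne j\in A}(b_i+v_i)v_j ,
\]
every set $A$ satisfies
\begin{equation}\label{eq:refund}
Z(A)\ge\frac{QK}{b(A)+K}-N .
\end{equation}
We have $v_j\le\epsilon\min(W_j,\Lambda)$ for thin tasks and $v_j\le\epsilon W_j$ for thick ones. So $\sum_j\E[v_j]\le8\epsilon K+2\Lambda\le K/100$, and independence gives $\E[N]\le0.0101K$. By \eqref{eq:var}, $\mathrm{Var}(G)\le2\Lambda^2$. Markov's and Chebyshev's inequalities now show that with probability at least $0.9$,
\begin{equation}\label{eq:good}
N\le K/4,\qquad\Theta\le K/4,\qquad G\ge5K .
\end{equation}

\textbf{The agent names a large set.} Assume \eqref{eq:good}. Let $A^*$ be the set of thin tasks. On it $b_j\le q_j\le(1+\epsilon)b_j$, so the second formula for $Z$ gives $Z(A^*)\le(1+\epsilon)K+(1+\epsilon)^2\Lambda\le1.5K$. The agent's set $A$ is at least as good for the agent as $A^*$, and $Z(A)\ge-N$ by \eqref{eq:refund}. Hence $\sum_{A^*}w_j-\sum_Aw_j\le1.5K+N$. Thick tasks contribute at most $\Theta$ to $\sum_Aw_j$, so
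\[
\sum_{j\in A^*\setminus A}W_j+\sum_{j\in A}(-w_j)^+\le1.5K+N+\Theta\le2K .
\]
Thin tasks have $q_j\ge b_j\ge\min(W_j,\Lambda)$, so $Q\ge G-2K\ge3K$. Every task has $b_j-q_j\le(-w_j)^+$, so $b(A)\le Q+2K$. Thus $Q/(b(A)+K)\ge1/2$. By \eqref{eq:refund}, the expected profit is at least $0.9\cdot K/2-\E[N]\ge0.4K$.
\end{proof}

\subsection{When Debt Still Suffices}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
If work succeeds with probability $p_j$, then $L_j(D)=\min(W_j,p_jD)\ge\min(W_j,p_0D)$. Take $D=D^*+\sigma$. Then
\[
\sum_j\E[\min(W_j,D)]\le\sum_j\E[L_j(D)]+\int_{p_0D}^D\frac\sigma v\,dv\le\frac D8+\sigma\ln\frac1{p_0}.
\]
Lemma~\ref{lem:core} gives $\All\le(2+\ln(1/p_0))\Lambda+D^*/8$, and $D^*/8\le38\,\Debt$ by Lemma~\ref{lem:debt}.

To see that the logarithm is necessary, take $k=2^M$ tasks with public success probability $p_0=1/(2k)$. Choose the costs so that $W_j=2^\ell$ with probability $2^{-\ell}$ for $\ell\in[M]$, and $W_j=0$ otherwise. Make the reward so large that no task is ever thick. Then $k\le\Lambda\le2k$, and the argument of Section~\ref{sec:tight} gives $\Debt\le4k$. On the other hand $\E[G]=kM$, so for large $M$ the quadratic menu earns at least $kM/20=\Omega(k\log(1/p_0))$.
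\end{proof}

In this last example the truncated welfare is $kM$, while Theorem~\ref{thm:ordered} shows that every menu of monotone contracts earns $O(k)$. So the core bound of Lemma~\ref{lem:core} could not have given Theorems~\ref{thm:main} and~\ref{thm:ordered}, and monotonicity cannot be dropped from their statements.

\end{document}
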